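\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\lin{{\operatorname{lin}}}
\newcommand\saw{\operatorname{saw}}
\newcommand\dist{\operatorname{dist}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\pt[1]{\langle #1\rangle}

\begin{document}

\title[High exponent limit in higher dimensions]{The high exponent limit for the nonlinear wave equation in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing wave equation $-\phi_{tt}+\Delta\phi=|\phi|^{p-1}\phi$ on $\R^{1+d}$ as $p\to\infty$, with fixed data obeying $|\phi_0|<1$. For radial finite energy data in the supercritical dimension $d=3$, we show that all radial weak solutions with the energy inequality converge strongly to a single energy-conserving limit, which we compute by an explicit variational formula. We use this limit to prove global regularity, for all large $p$, for a class of radial data of arbitrary amplitude whose solutions are far from linear. In contrast, in every dimension $d\geq 2$ we construct smooth compactly supported data for which the limit does not exist. For $d\geq4$ these data can be taken radial.
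\end{abstract}

\maketitle

\section{Introduction}

Let $\phi:\R\times\R^d\to\R$ solve the defocusing nonlinear wave equation
\begin{equation}\label{nlw}
-\phi_{tt}+\Delta\phi=|\phi|^{p-1}\phi,\qquad \phi(0)=\phi_0,\quad \phi_t(0)=\phi_1,
\end{equation}
whose energy is
$$E(\phi)(t)=\int_{\R^d}\frac12|\nabla_{t,x}\phi|^2+\frac1{p+1}|\phi|^{p+1}\ dx.$$
For $d\leq2$, smooth data give global classical solutions for every $p$. For $d\geq3$ and large $p$ the equation is energy-supercritical. There one has global \emph{weak solutions}, by which we mean distributional solutions with $E(\phi)(t)\leq E(\phi)(0)$ (see \cite{strauss}), and these are radial if one starts from radial data and uses the usual construction. They are not known to be unique, or to conserve energy.

We hold the data fixed, with $|\phi_0|<1$, and send $p$ to infinity. The nonlinearity then turns into a pair of barriers at $\phi=\pm1$. For $d=1$ and smooth non-degenerate data, Tao \cite{tao} proved that the solutions $\phi^{(p)}$ converge to a wave which bounces elastically between the barriers. He asked what the limit should be in higher dimensions, and raised the possibility that the supercritical equation behaves better for $p\to\infty$ than for fixed $p$. We show that there is no limit in general once $d\geq2$. For radial waves in three dimensions, however, the limit exists and is explicit, and it does lead to large global classical solutions.

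\subsection{A model computation}

Let $u,v$ be null coordinates on $\R^{1+1}$. As explained in \cite{tao}, the distance $\psi\leq 0$ to a barrier should be governed by Liouville's equation $\psi_{uv}=-e^{\psi/\eps}$ with $\eps\sim1/p$. The solution with data $f(u)+g(v)$ on the two axes is $\psi=f+g-M$, where
$$M=2\eps\log\Big(1+\frac1{2\eps}\int_0^ue^{f/\eps}\int_0^ve^{g/\eps}\Big).$$
As $\eps\to0$ this tends to $2(F(u)+G(v))_+$, where $F,G$ are the running maxima of $f,g$. Thus a bounce acts on the restriction of $\psi$ to a null ray by a version of Pitman's transform $f\mapsto f-2F$ \cite{pitman}.

For radial waves in $\R^d$ one takes $\psi=r^{(d-1)/2}(\phi-1)$, and the equation acquires a term $q\psi$ with $q=(d-1)(d-3)/16r^2$. When $d=3$ this term vanishes. Nothing then happens between successive Pitman transforms, and their invariants survive all the way to the origin. When $q>0$, the extra term presses the wave back towards the barrier after each bounce, and we will see that repeated bounces can then amplify small signals exponentially.

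\subsection{Main results}

For radial functions on $\R^{1+3}$ we write $r=|x|$, $u=t+r$, $v=t-r$, and denote by $\pt{u,v}$ the point with these null coordinates. A \emph{box} is a set $[u_0,u_1]\times[v_0,v_1]$ in null coordinates. Given $h\in L^2([a,b])$, define
\begin{equation}\label{Ddef}
D_\pm(h;a,b):=\inf_n\int_a^b(h(s)-n(s))^2\ ds,
\end{equation}
where $n$ ranges over the step functions with values in $\pm1+4\Z$ such that $|n|$ is non-increasing.

\begin{theorem}[The radial limit in three dimensions]\label{conv-thm}
Let $\phi_0\in\dot H^1(\R^3)$ and $\phi_1\in L^2(\R^3)$ be radial, with $|\phi_0(x)|<1$ for $x\neq0$. For each $p>5$ let $\phi^{(p)}$ be any radial weak solution of \eqref{nlw}. Then, as $p\to\infty$, $r\phi^{(p)}$ converges locally uniformly to a function $w=r\phi^{(\infty)}$, and $\nabla_{t,x}\phi^{(p)}\to\nabla_{t,x}\phi^{(\infty)}$ in $L^2([-T,T]\times\R^3)$ for every $T$. Writing $h:=w_t+w_r$, the limit has the following properties, of which the first five determine it for $t\geq0$.
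\begin{itemize}
\item[(i)] (Regularity) $w$ is continuous. Its restrictions to null rays are absolutely continuous, with derivatives bounded uniformly in $L^2$.
\item[(ii)] (Barrier) $|w|\leq r$.
\item[(iii)] (Defect measure) In $\{r>0\}$ we have $w_{uv}=-\mu_++\mu_-$, where $\mu_\pm$ is a non-negative Radon measure supported on $\{w=\pm r\}$.
\item[(iv)] (Reflection) Let $[u_0,u_1]\times[v_0,v_1]$ be a box in $\{r>0\}$ on which $w>-r$, and let $v\in[v_0,v_1]$. For almost every $u\in[u_0,u_1]$, $h\pt{u,v}$ equals $2-h\pt{u,v_0}$ if $w=r$ somewhere on $\{u\}\times[v_0,v]$, and equals $h\pt{u,v_0}$ otherwise. The same holds for $-w$.
\item[(v)] (Initial data) Near $\{t=0,r>0\}$, $\phi^{(\infty)}$ is the free wave with data $\phi_0,\phi_1$.
\item[(vi)] (Energy) $\|\nabla_{t,x}\phi^{(\infty)}(t)\|_2^2=\|\nabla\phi_0\|_2^2+\|\phi_1\|_2^2$ for almost every $t$.
\item[(vii)] (Explicit formula) The radiation field $H(u):=\lim_{v\to-\infty}h\pt{u,v}$ exists in $L^2_{\rm loc}(\R)$, and for all $t\in\R$ and $r>0$,
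\begin{equation}\label{formula}
\phi^{(\infty)}(t,r)=\frac{D_-(H;t-r,t+r)-D_+(H;t-r,t+r)}{8r}.
\end{equation}
For $t\geq r$ one may replace $H$ by the trace of $h$ on the cone $t=r$.
\end{itemize}
\end{theorem}

If $|H|\leq1$, then \eqref{formula} is the classical formula $\frac1{2r}\int_{t-r}^{t+r}H$ for a free radial wave. If $H$ is constant on $[t-r,t+r]$, it gives $\saw(H)$, where $\saw(y):=(-1)^j(y-2j)$ for $|y-2j|\leq1$, $j\in\Z$.

\begin{theorem}[Global regularity for large $p$]\label{reg-thm}
Let $\phi_1^*$ be a smooth radial function on $\R^3$ supported in $\{|x|\leq R\}$. Suppose that, for some $0<r_1<r_2$, the function $H_0(r):=r\phi_1^*(r)$ is strictly increasing on $[0,r_1]$, strictly decreasing on $[r_1,r_2]$, and zero on $[r_2,\infty)$. Then there are $p_0,\eta_0,\Lambda>0$ with the following property. If $p\geq p_0$, and $\phi_0,\phi_1$ are smooth, radial, supported in $\{|x|\leq R\}$ and obey
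$$\|\phi_0\|_{C^1}+\|\phi_1-\phi_1^*\|_{C^0}\leq\eta_0,$$
then \eqref{nlw} has a global classical solution. This solution obeys $|\phi|\leq\Lambda$, and its scattering norm $\|\phi\|_{L^{2(p-1)}(\R\times\R^3)}$ is finite.
\end{theorem}

No smallness is assumed: for instance one can take $\phi_1^*=Ae^{-1/(1-|x|^2)}1_{|x|<1}$ with any $A>0$.

\begin{theorem}[Non-existence of the limit]\label{div-thm}
Let $d\geq2$. There exist $\phi_0,\phi_1\in C_c^\infty(\R^d)$ with $|\phi_0|<1$, and a truncated backward light cone $\mathcal K$ with base in $\{t=0\}$, with the following properties. For every $p\geq3$, \eqref{nlw} has a classical solution $\phi^{(p)}$ on $\mathcal K$. As $p\to\infty$ through the odd integers, $\phi^{(p)}$ has uncountably many distinct limit points in $C^0(\mathcal K)$; in particular it does not converge, even in the sense of distributions. If $d\geq4$, the data can be taken radial.
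\end{theorem}

\begin{remark}
For $d\geq4$ and large odd $p$, real smooth solutions of \eqref{nlw} can blow up, as Shao, Wei and Zhang \cite{swz2} have shown; see also \cite{cip}, and \cite{swz1} for complex solutions. In three dimensions, radial solutions that stay bounded in the critical Sobolev space are global \cite{km}. Special large global solutions for fixed $p>5$ were found by Krieger and Schlag \cite{ks}, Beceanu and Soffer \cite{beso}, and Dong, Wyatt and Zhao \cite{dwz}. Those constructions are perturbative: they start from an approximate solution, or from outgoing, dispersed or short pulse data. Theorem \ref{reg-thm} needs $p$ to be large, but it treats an ordinary bump of any height, whose solution goes through arbitrarily many fully nonlinear oscillations.
\end{remark}

\begin{remark}
The limit is a hyperbolic obstacle problem. In one dimension, Schatzman \cite{sch80} proved existence and uniqueness of elastic motions over a concave obstacle, and Bamberger and Schatzman \cite{bs} proved that penalisation converges for a plane obstacle. See \cite{ff} for two obstacles and a review. Away from the origin, Theorem \ref{conv-thm} is in the spirit of these works and of \cite{tao}. The new difficulty is at the origin, where the barriers $w=\pm r$ meet and bounces can accumulate.
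\end{remark}

\begin{remark}
Several questions remain open. We do not prove Theorem \ref{reg-thm} for all smooth radial data, and our $p_0$ is not effective. In Theorem \ref{div-thm} the free wave touches the barrier to infinite order at one point, so that theorem says nothing about analytic or generic data. We also do not treat the Schr\"odinger equation, which is mentioned in \cite{tao} as well.
\end{remark}

\subsection{An example}\label{example}

Take the data $(0,\phi_1^*)$ of Theorem \ref{reg-thm}. For $t\geq0$ the free wave is
$$\theta\pt{u,v}=\frac1{u-v}\int_{|v|}^uH_0 .$$
For each odd integer $c\geq1$, write $\{H_0\geq c\}=[\alpha_c,\beta_c]$ when this set is non-empty. If $\alpha_c<u<\beta_c$, there is a unique $v_c(u)\in(-u,\alpha_c)$ with $\theta\pt{u,v_c(u)}=c$, and $\theta\pt{u,v}>c$ exactly when $v>v_c(u)$. The limit bounces on the spacelike curves $v=v_c(u)$, alternately off the upper and lower barrier. More precisely, we show in Section \ref{reg-sec} that
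\begin{equation}\label{ex}
h\pt{u,v}=(-1)^j(H_0(u)-2j),\qquad w\pt{u,v}=\frac12\int_{|v|}^uh\pt{u',v}\,du',
\end{equation}
where $j$ is the number of odd $c\geq1$ with $c<H_0(u)$ and $v_c(u)<v$. At the origin the free wave equals $H_0(t)$, whereas the limit equals $\saw(H_0(t))$.

\subsection{Proof strategy}

Section \ref{unique-sec} proves that (i)--(v) determine $w$, by showing that $D_\pm$ are conserved from one outgoing ray to the next. The idea comes from Littelmann's path model \cite{litt}, in which Pitman transforms play the role of root operators \cite{bbo}. The region $|w|\leq r$ is a Weyl chamber of the affine algebra $A_1^{(1)}$, whose Pitman transforms were studied by Bougerol and Defosseux \cite{bd}. No representation theory is needed in the proof.

Section \ref{apriori} contains the basic estimate for finite $p$. It is a logistic differential equation for the impulse received by a null ray, and is an integrated form of the pointwise conservation law used in \cite{tao}. Section \ref{compact-sec} deduces Theorem \ref{conv-thm}. In Section \ref{reg-sec} we follow the logistic equation through each bounce and then down to the origin, where its singular coefficient turns out to have a favourable monotonicity.

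In Section \ref{div-sec} we build an infinite sequence of small bounces, accumulating backwards in time at one point, along which the total impulse evolves by an expanding map. Accumulating impacts are the classical source of non-uniqueness for a bouncing particle with a smooth force \cite{sch78}. Here there is no force and the barrier is flat, and the role of the force is played by the term $q\psi$.

\section{Notation}

We write $X\ll Y$ or $|X|=O(Y)$ for $X\leq CY$, and $X\sim Y$ for $X\ll Y\ll X$. Integrals over boxes are taken with respect to $du\,dv$. The \emph{outgoing} rays are those with $v$ constant, and the \emph{incoming} rays those with $u$ constant. In three dimensions $h=2w_u$, and we put $k:=2w_v$ and $|\mu|:=\mu_++\mu_-$.

For the symmetric solutions that we consider, \eqref{nlw} reduces to
\begin{equation}\label{reduced}
\psi_{uv}+q\psi=-\rho,\qquad\psi:=\kappa(\phi-1),\quad\rho:=\frac\kappa4|\phi|^{p-1}\phi,\quad q:=-\frac{\kappa_{uv}}\kappa,
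\end{equation}
for a smooth weight $\kappa>0$. For radial solutions $\kappa=r^{(d-1)/2}$ and $q=(d-1)(d-3)/16r^2$. For solutions on $\R^{1+2}$ that depend only on $\tau=\sqrt{t^2-x_2^2}$ and $x_1$, the null coordinates are $\tau\pm x_1$, and $\kappa=\tau^{1/2}$, $q=1/16\tau^2$.

Given a function $\psi$ on a box $[u_0,u_1]\times[v_0,v_1]$, we put
\begin{gather*}
f(u):=\psi\pt{u,v_0}-\psi\pt{u_0,v_0},\qquad g(v):=\psi\pt{u_0,v},\\
F(u):=\max_{[u_0,u]}f,\qquad G(v):=\max_{[v_0,v]}g.
\end{gather*}
A \emph{contact} is a point off the axis at which the limit equals $\pm1$.

\section{Uniqueness}\label{unique-sec}

In this section $d=3$. We call $w$ an \emph{elastic wave} if it obeys (i)--(iv), either for all $t$ or for $t\geq0$.

\begin{lemma}[Box formula]\label{box}
Let $w$ obey (i)--(iii), and consider a box in $\{r>0\}$ on which $w>-r$. Write $\psi=w-r=f+g-M$, so that $M\pt{u,v}=\mu_+([u_0,u]\times[v_0,v])$. The segment $\{u\}\times[v_0,v]$ contains a contact if and only if $f(u)=F(u)$ and $F(u)+G(v)\geq0$. Moreover, (iv) holds on this box if and only if
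\begin{equation}\label{pitman}
M=2(F+G)_+.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\psi\pt{u,v'}=0$. Since $\psi\leq0$ and $M$ is non-decreasing, we have $f(u')\leq f(u)$ for $u'\leq u$, and $f(u)+g(v')=M\geq0$. This proves one implication, and shows that $M=0$ wherever $F+G<0$. Conversely, suppose $f(u)=F(u)$, and let $v'$ be the first time at which $F(u)+g(v')\geq0$. Then equality holds at $v'$, and $M\pt{u,v'}=0$ by continuity. So $\pt{u,v'}$ is a contact.

Since $\psi_u=(h-1)/2$, property (iv) says that $M_u=2f'$ on $\{f=F,\,F+G\geq0\}$ and $M_u=0$ elsewhere. Now $F'=f'1_{f=F}$ almost everywhere and $F(u_0)+G\leq0$, so this is equivalent to \eqref{pitman}.
\end{proof}

Let $w$ be an elastic wave. By \eqref{pitman}, on such a box $|h|$ is non-increasing in $v$; in fact $h$ and $h^2$ decrease from their values at $v_0$ by $2M_u$ and $4M_u$. Similarly $k$ decreases by $2M_v$, while $k^2$ increases by $4M_v$. Subdividing into small boxes, we conclude that
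\begin{equation}\label{mono}
|\partial_vh|=2|\mu|,\qquad\partial_v(h^2)=-4|\mu|=-\partial_u(k^2)\qquad\text{in }\{r>0\}.
\end{equation}
By (i) and dominated convergence, $v\mapsto h\pt{\cdot,v}\in L^2([a,b])$ is therefore continuous for $v\leq a$. If $w$ is defined for all times, it also has a limit as $v\to-\infty$.

Let $h\in L^2([a,b])$, let $\sigma=\pm1$, let $X$ be a primitive of $(\sigma h-1)/2$, and let $c\geq X(a)$. The \emph{Pitman transform of sign $\sigma$ at level $c$} replaces $X(s)$ by $X(s)-2(\max_{[a,s]}X-c)_+$. Equivalently, it replaces $\sigma h$ by $2-\sigma h$ at the points where $X$ exceeds $c$ and equals its running maximum.

\begin{lemma}\label{Dlem}
The quantities $D_\pm(h;a,b)$ are invariant under Pitman transforms. If $|\int_a^sh|\leq s-a$ for all $s\in[a,b]$, then $D_--D_+=4\int_a^bh$.
\end{lemma}

\begin{proof}
Changing the sign of $h$ swaps $D_+$ and $D_-$, so we may take $\sigma=1$. List either set $\pm1+4\Z$ in order of decreasing absolute value. It then consists of consecutive pairs $(1+l,1-l)$ with $l\geq2$, followed in the case of $1+4\Z$ by the single element $1$, which we regard as the pair with $l=0$. Choosing $n$ in \eqref{Ddef} thus amounts to dividing $[a,b]$ into consecutive intervals with decreasing $l$, and choosing in each interval $[\alpha,\beta]$ a point at which $n$ switches from $1+l$ to $1-l$. With the best switching point, this interval contributes
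$$\int_\alpha^\beta\big((h-1)^2+l^2\big)-4l\Big(2\max_{[\alpha,\beta]}X-X(\alpha)-X(\beta)\Big).$$
The integral is unchanged by the transform. Up to an additive constant, the transformed path on $[\alpha,\beta]$ is $X(s)-2(\max_{[\alpha,s]}X-c')_+$ for some $c'\geq X(\alpha)$. Either this equals $X$, or the maximum drops by $\max_{[\alpha,\beta]}X-c'$ and the final value by twice as much. So the second term is unchanged too.

For the last claim, note that for $|y|\leq1$ the quantity $(y-n)^2$ increases with $|n|$ along each set $\pm1+4\Z$. The mean of $h$ on any $[a,s]$ lies in $[-1,1]$. Hence replacing the first value of $n$ by its second value does not increase the integral in \eqref{Ddef}. Iterating, we find $D_\pm=\int_a^b(h\mp1)^2$.
\end{proof}

\begin{proposition}[Conservation law]\label{cons}
Let $w$ be an elastic wave and $a<b$. Then $D_\pm(h\pt{\cdot,v};a,b)$ is independent of $v$, for those $v\leq a$ at which it is defined.
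\end{proposition}

\begin{proof}
Write $D(v)$ for either quantity. It is continuous, because $D_\pm^{1/2}$ is Lipschitz on $L^2$. So it suffices to work on a compact range of $v<a$, where $w/r$ is uniformly continuous. We allow constants to depend on this range. Put $\psi_\pm:=\pm w-r$.

Fix $v$, and let $\eta>0$ be small depending on $v$. If $[a,b]\times\{v\}$ contains no contact, then $D(v+\eta)=D(v)$. Otherwise we can choose $a=a_0<\dots<a_K=b$ and alternating signs $\sigma_j$ with the following properties. Each interval $I_j=[a_{j-1},a_j]$ contains a contact of sign $\sigma_j$ and none of the opposite sign, and $w\pt{a_j,v}=0$ for $0<j<K$. By uniform continuity $K=O(1)$, and $a_1-a\gg1$ if $K\geq2$.

Let $\gamma_j(\eta):=\psi_{\sigma_j}\pt{a_{j-1},v+\eta}-\psi_{\sigma_j}\pt{a_{j-1},v}$ and $\Gamma_j(\eta):=\max_{[0,\eta]}\gamma_j$. For $u\in I_j$, the box formula reads
\begin{equation}\label{step}
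\psi_{\sigma_j}\pt{u,v+\eta}=\psi_{\sigma_j}\pt{u,v}+\gamma_j-2\Big(\max_{[a_{j-1},u]}\psi_{\sigma_j}\pt{\cdot,v}+\Gamma_j\Big)_+.
\end{equation}
At $u=a_j$ the maximum is zero. Since $\psi_++\psi_-=v-u$, we obtain
\begin{equation}\label{rec}
\gamma_{j+1}=\eta+2\Gamma_j-\gamma_j\geq\eta.
\end{equation}

Let $h_j$ equal $h\pt{\cdot,v+\eta}$ on $[a,a_j]$ and $h\pt{\cdot,v}$ on $[a_j,b]$. The function $(\sigma_jh_{j-1}-1)/2$ has a primitive $X$ that equals $\psi_{\sigma_j}\pt{\cdot,v+\eta}\leq0$ on $[a,a_{j-1}]$, and $\psi_{\sigma_j}\pt{\cdot,v}+\gamma_j$ on $[a_{j-1},b]$. On the latter interval its maximum is $\gamma_j$, and this is attained in $I_j$. By \eqref{step}, $h_j$ is obtained from $h_{j-1}$ by reflecting at those $u\in I_j$ where $X(u)=\max_{[a_{j-1},u]}X>\gamma_j-\Gamma_j$.

For $j=1$ this is exactly a Pitman transform. For $j\geq2$ it differs from the Pitman transform at level $0$ only by reflections on a subset of $I_j$ over which $\int|\sigma_jh_{j-1}-1|\leq2(\Gamma_j-\gamma_j)$. A near-minimiser $n$ in \eqref{Ddef} is bounded in $L^2$, and $|n|$ is non-increasing, so $n=O(1)$ on $[a_1,b]$. Also $|(y-n)^2-(2-y-n)^2|=4|y-1||n-1|$. Lemma \ref{Dlem} therefore gives
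$$|D(v+\eta)-D(v)|\ll\sum_{j\geq2}\big(\Gamma_j(\eta)-\gamma_j(\eta)\big).$$

By \eqref{rec}, the right side is $O(\eta+\int_v^{v+\eta}|w_v\pt{a,v'}|\,dv')$. This holds for every $v$ and all small $\eta$, so the continuous function $D$ is absolutely continuous. If $w\pt{a,\cdot}$ is differentiable at $v$, then \eqref{rec} shows that each $\gamma_j$ has a right derivative at $0$, and that this derivative is positive for $j\geq2$. Then $\Gamma_j-\gamma_j=o(\eta)$ for $j\geq2$. Thus $D'=0$ almost everywhere.
\end{proof}

On the ray $v=a$ we have $\int_a^sh=2w\pt{s,a}$, which is at most $s-a$ in magnitude. Lemma \ref{Dlem} and Proposition \ref{cons} now give
\begin{equation}\label{wD}
8w\pt{b,a}=D_-(h\pt{\cdot,v};a,b)-D_+(h\pt{\cdot,v};a,b)\qquad(v\leq a).
\end{equation}
Taking $v=0$ or $v\to-\infty$, we see that (vii) follows from (i)--(iv).

We can also prove uniqueness. Let two elastic waves obey (v) with the same data. The backward triangle of a point with $0\leq t<r$ stays away from the axis. Cover it by a grid of boxes so fine that $w/r$ varies by less than $1/2$ on each box, for both waves, and that the waves agree on the boxes which meet $t=0$. On any other box, \eqref{pitman} determines $w$ from its values on the two lower edges; one applies it to $w$ or $-w$ according to the sign at the bottom corner. By induction and continuity the waves agree for $0\leq t\leq r$. By \eqref{wD} with $v=0$, they then agree for $t\geq r$.

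\section{A priori estimates}\label{apriori}

We now consider \eqref{reduced} for general $\kappa$ and $q$. Implied constants depend only on bounds for $\kappa$, $1/\kappa$, $\nabla\kappa$ and $q$.

\begin{lemma}[Approximate box formula]\label{approx}
Let $\psi^{(p)}$ be continuous solutions of \eqref{reduced} on a box $B=[u_0,u_1]\times[v_0,v_1]$, converging uniformly to $\psi\leq0$ along a sequence $p\to\infty$. Suppose that $\psi^{(p)}\pt{\cdot,v_0}$ is absolutely continuous with variation at most $V+o(1)$, and that $\delta:=\operatorname{diam}B+\sup_B|\psi|$ is sufficiently small. Let $M\pt{u,v}$ be the limit of $\int_{u_0}^u\int_{v_0}^v\rho^{(p)}$. Then on $B$,
\begin{equation}\label{approx-eq}
M=2(F+G)_++O\Big(\delta(V+|G|)+(u_1-u_0)\sup_B|\psi|\Big).
\end{equation}
\end{lemma}

\begin{proof}
The limit $M$ exists by \eqref{reduced}. Let $\|\psi\|$ denote the supremum of the limit $|\psi|$ on $B$; otherwise we work at finite $p$ and drop the superscript. For large $p$ we have $\phi\geq1/2$. Put $\eps:=\kappa\pt{u_0,v_0}/p$ and
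$$m\pt{u,v}:=\int_{v_0}^v\rho\pt{u,v'}\,dv'.$$
By \eqref{reduced}, $\psi_u=f'-m+O(\|\psi\|)+o(1)$. Since $\phi=1+\psi/\kappa$, we have
$$\eps\,\partial_u\log\rho=(1+O(\delta))\psi_u+O(\|\psi\|)+o(1).$$
Multiply by $\rho=m_v$ and integrate in $v$. For fixed $v>v_0$ this yields the logistic equation
\begin{equation}\label{logistic}
\eps\,\partial_u\log m=f'-\frac m2+O\big(\delta(|f'|+m)+\|\psi\|\big)+o(1).
\end{equation}
By Laplace's principle, $\eps\log m\pt{u_0,v}=(1+O(\delta))G(v)+o(1)$.

Set $y:=\exp(M/2\eps)$, so that $y_u=my/2\eps$. Integrating \eqref{logistic} gives
$$\eps\log y_u=f(u)+G(v)+O(e)+o(1),$$
where $e:=\delta(V+M\pt{u_1,v}+|G(v)|)+(u_1-u_0)\|\psi\|$. Since $y=1+\int_{u_0}^uy_u$, a second application of Laplace's principle gives $M=2(F+G)_++O(e)$ in the limit. As $F\leq V$ and $G\leq0$, the term $\delta M\pt{u_1,v}$ in $e$ can be absorbed.
\end{proof}

\section{Compactness}\label{compact-sec}

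We now prove Theorem \ref{conv-thm}. Since $\phi_0\in L^6$ and $|\phi_0|\leq1$, the initial potential energy tends to zero. The functions $w^{(p)}=r\phi^{(p)}$ vanish on the axis, and their first derivatives are bounded in $L^\infty_tL^2_r$. As in \cite[\S4]{tao}, they are therefore uniformly H\"older continuous of order $1/2$. Let $w$ be a locally uniform limit along a subsequence. By Section \ref{unique-sec} and time reversal, convergence of the whole family will follow once we verify (i)--(v).

In $\{r>0\}$, $w^{(p)}$ solves $w^{(p)}_{uv}=-\rho^{(p)}$ with a continuous right side. So d'Alembert's formula and the local energy identity are valid there. The energy flux through null rays gives (i). The bound $\int|\phi^{(p)}|^{p+1}\,dx\ll p$ gives (ii). On $\{|w|<r\}$, $\rho^{(p)}$ tends to zero locally uniformly, which gives (v). Near a contact $\rho^{(p)}$ has a fixed sign, and its integral over a box is an alternating sum of corner values of $w^{(p)}$. This gives (iii), and shows that $\rho^{(p)}$ is locally bounded in $L^1$.

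\subsection{The reflection law}

Fix a box as in (iv), and $v\in(v_0,v_1]$, and put $\psi=w-r$. The functions $\sup_{v'}|\psi^{(p)}_u\pt{u,v'}|$ are bounded in $L^1(du)$. After passing to a subsequence, they converge weakly to a finite measure $\nu$. Let $\mathcal V$ be a countable dense subset of $[v_0,v]$ containing both endpoints. For almost every $u$, each $\psi\pt{\cdot,v'}$ with $v'\in\mathcal V$ is differentiable at $u$, and $\nu([u,u+\eta])=O_u(\eta)$. Fix such a $u$, and put $d(v'):=\psi_u\pt{u,v'}$ for $v'\in\mathcal V$. This function is non-increasing, and is constant across intervals that contain no contact. It remains to show that $d(v)=-d(v_0)$ if the ray has a contact.

Let $v_-<v_+$ in $\mathcal V$ be such that $\{u\}\times[v_-,v_+]$ contains a contact. Apply Lemma \ref{approx} to $[u,u+\eta]\times[v_-,v_+]$, where $G(v_+)=0$ and $V=O_u(\eta)$. Dividing by $\eta$ and letting $\eta\to0$, we get $d(v_-)-d(v_+)=2d(v_-)_++o(1)$, that is,
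\begin{equation}\label{flip}
d(v_+)=-|d(v_-)|+o(1)\qquad\text{as }v_+-v_-\to0.
\end{equation}
Moreover $d(v_-)\geq0$. Indeed, if $\pt{u,v^*}$ is a contact with $v^*\geq v_-$, then for $u'<u$,
$$\psi\pt{u,v_-}-\psi\pt{u',v_-}\geq\psi\pt{u,v^*}-\psi\pt{u',v^*}\geq0.$$
Apply \eqref{flip} around the first contact on the ray, where we can arrange $d(v_-)=d(v_0)$. This gives $d(v)\leq-d(v_0)$. Then apply it around the last contact, where we can arrange $d(v_+)=d(v)$, and where $0\leq d(v_-)\leq d(v_0)$. This gives $d(v)\geq-d(v_0)$, and (iv) follows.

\subsection{Conservation of energy}

By \eqref{mono} and (i), $|\mu|$ has finite mass in $\{t>0\}$. Also $h$ and $k$ have traces $h_*,k_*$ on the axis, taken along incoming and outgoing rays respectively. For $0<a<b$,
$$\int_a^bh\pt{u,a}\,du=2w\pt{b,a}=-\int_a^bk\pt{b,v}\,dv.$$
Hence $|\int_a^b(h_*+k_*)|\ll|\mu|(\{a\leq v<u\leq b\})$. If we subdivide $[a,b]$ finely and add these bounds, the right side tends to zero. So $h_*=-k_*$. Integrating \eqref{mono} along the rays, we find for almost every $t>0$ that
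\begin{align*}
\int_0^\infty h(t,r)^2\,dr&=\int_0^\infty h(0,r)^2\,dr-4|\mu|(\{0<t'<t\})-\int_0^th_*^2,\\
\int_0^\infty k(t,r)^2\,dr&=\int_0^\infty k(0,r)^2\,dr+4|\mu|(\{0<t'<t\})+\int_0^tk_*^2.
\end{align*}
Adding these gives (vi) for $t>0$, and negative times follow by time reversal. Finally, $\nabla_{t,x}\phi^{(p)}$ converges weakly in $L^2([-T,T]\times\R^3)$. By (vi) and the energy inequality no norm is lost, so the convergence is strong. This proves Theorem \ref{conv-thm}.

\section{Global regularity}\label{reg-sec}

\subsection{The limit}\label{verify}

We first check that the function $w$ in \eqref{ex} is the limit for the data $(0,\phi_1^*)$. Fix $v$. Since $\theta_u=(H_0(u)-\theta)/2r$, the function $\theta\pt{\cdot,v}$ increases until it meets $H_0$, and decreases afterwards. Let $c$ be the largest positive odd integer not exceeding its supremum. The maximum is attained at or before $\beta_c$, and $\theta\pt{\beta_c,v}\geq c$. If there is no such $c$, we read $\beta_c$ as $+\infty$.

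For $u<\beta_c$, the integer $j$ in \eqref{ex} is the number of positive odd integers below $\theta\pt{u,v}$. Hence $w=r\saw(\theta)$ in this first region. For $u>\beta_c$, we have $\theta\pt{u,v}>c'$ for every odd $c'<H_0(u)$. Hence $h=\saw(H_0(u))\in[-1,1]$ in this second region. It follows that $|w|\leq r$, and that $w$ is Lipschitz.

On each curve $v=v_{c'}(u)$ we have $\theta_u>0$. So the curve lies in the interior of the first region, and consists of contacts. On a given incoming ray, the points of these curves are isolated contacts, and there are no other contacts until all of them have been passed. At each of them $h$ is reflected about $\pm1$, and after the last one $|h|\leq1$. This gives (iii) and (iv); note that by Lemma \ref{box}, $\pm h\geq1$ on almost every ray arriving at a contact of sign $\pm$. Properties (i) and (v) are clear. By uniqueness, $w$ is the limit.

\subsection{Reduction to a bound on the impulse}

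Put
$$N(u):=\sum_{c\geq1\text{ odd}}(H_0(u)-c)_+,\qquad\Lambda:=\max H_0+2\max N+10.$$
It suffices to consider a sequence $p\to\infty$ and admissible data converging to $(0,\phi_1^*)$ in $C^1\times C^0$, and to prove the conclusion for large $p$ in this sequence. By the symmetry $\phi(t,x)\mapsto-\phi(-t,x)$, we may restrict to $t\geq0$.

Modify the nonlinearity for $|\phi|>\Lambda$ so that it is odd, increasing and globally Lipschitz. The modified equation has a global classical solution $\phi^{(p)}$. The arguments of Section \ref{compact-sec} apply without change, so $r\phi^{(p)}$ converges locally uniformly to \eqref{ex}. Let
$$N^{(p)}(u):=\int_{-u}^u|\rho^{(p)}\pt{u,v}|\,dv.$$
Along the incoming ray $u$, the function $h^{(p)}:=2\partial_u(r\phi^{(p)})$ starts from $H_0(u)+o(1)$ and changes by at most $2N^{(p)}(u)$. Moreover, $\phi^{(p)}$ at any point is a weighted average of the values of $h^{(p)}$ on the preceding part of its outgoing ray, together with a value of $\phi_0$ if that ray starts on $t=0$. So as long as $N^{(p)}\leq N+1$ on $[0,U]$, we have $|\phi^{(p)}|<\Lambda-1$ on $\{u\leq U\}$, and the modification is not seen there. We will propagate this bound by continuity in $U$.

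\begin{lemma}[Passing the bounces]\label{pass}
For each $u_0>0$ there is $v_0\in(-u_0,u_0)$ such that, as $p\to\infty$ and $u\to u_0$ jointly,
$$h^{(p)}\pt{u,v_0}\to\saw(H_0(u_0)),\qquad\int_{-u}^{v_0}|\rho^{(p)}\pt{u,v}|\,dv\to N(u_0).$$
\end{lemma}

\begin{proof}
Take $v_0$ just beyond the last of the points $v_c(u_0)$, or just beyond $-u_0$ if there are none. Away from these points, $\rho^{(p)}\to0$ uniformly near $\{u_0\}\times[-u_0,v_0]$. We treat the points in turn. Consider one of them, say on the upper barrier, which the limit reaches with $h=\alpha>1$. Take a box $[u_0-2\eta,u_0+\eta]\times[v_-,v_+]$ around it, with $\eta$ much smaller than $v_+-v_-$. Given $\delta>0$, by induction we can make the box so small that, for large $p$, \eqref{logistic} at $v=v_+$ reads
$$\eps\,\partial_u\log m=\frac{\alpha-1-m}2+O(\delta(1+m)).$$
The limiting defect measure gives positive mass to $[u_0-2\eta,u_0-\eta]\times[v_-,v_+]$. So $m\gg_\eta1$ at some point of $[u_0-2\eta,u_0-\eta]$. Solutions of the logistic equation that start above a fixed positive level approach the equilibrium within a distance $O_{\eta,\delta}(\eps)$. By comparison, $m=\alpha-1+O(\delta)$ for $|u-u_0|\leq\eta/2$ and large $p$. Thus the ray receives the impulse $\alpha-1+O(\delta)$, and $h^{(p)}$ becomes $2-\alpha+O(\delta)$. Since $\delta$ is arbitrary, the claim follows.
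\end{proof}

\begin{lemma}[Reaching the origin]\label{origin}
Let $\vartheta=10^{-3}$, $|\alpha|\leq1$ and $|v_0|<u_1<u_2$, and put $n(u):=\int_{v_0}^u|\rho^{(p)}\pt{u,v}|\,dv$. Let $p$ be large depending on $u_1,u_2$. Suppose that $|h^{(p)}\pt{u,v_0}-\alpha|\leq\vartheta$ on $[u_1,u_2]$ and that $n(u_1)\leq8\vartheta$. Then $n\leq40\vartheta$ on any interval $[u_1,U]\subset[u_1,u_2]$ for which $|\phi^{(p)}|\leq\Lambda$ on $\{u\leq U\}$. If $U=u_2$, then also $n(u_2)\leq6\vartheta$.
\end{lemma}

\begin{proof}
We drop superscripts. By symmetry assume $\alpha\geq0$, and by continuity assume $n\leq1/10$. Let $m_\pm\pt{u,v}$ be the integrals over $[v_0,v]$ of the positive and negative parts of $\rho$, and let $n_\pm(u):=m_\pm\pt{u,u}$. Then
$$h\pt{u,v}=h\pt{u,v_0}-2m_++2m_-,\qquad\partial_u|\rho|=\frac p{2r}|\rho|\Big(\frac h\phi-1+\frac1p\Big).$$
Where $|\phi|\leq1-\vartheta$, both $\partial_u|\rho|$ and $p|\rho|/r$ are exponentially small in $p$, uniformly up to the axis. Note also that $\rho$ vanishes on the axis, so no boundary term appears in $n_\pm'$.

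Where $\phi\leq-1+\vartheta$, the last bracket is at most $-1/2$, because $h\geq-1/4$. As $r\leq u_2$, this gives
$$n_-'\leq-\frac p{4u_2}n_-+o(1).$$
Where $\phi\geq1-\vartheta$, the bracket is at most $b-2m_+$, with $b:=3\vartheta+3n_-(u)$. Thus
$$n_+'\leq\frac p2\int_{v_0}^u\frac{b-2m_+}r\,\partial_vm_+\,dv+o(1).$$
Suppose $n_+\geq b+\vartheta$. Then $b-2m_+$ changes sign from positive to negative at some radius $r_*$. The weight $1/r$ increases along the ray, so replacing it by $1/r_*$ can only increase the integral. Hence
$$n_+'\leq\frac p{2r_*}n_+(b-n_+)+o(1)\leq-\frac{p\vartheta^2}{2u_2}+o(1).$$
These inequalities give $n_-\leq9\vartheta$ and $n_+\leq31\vartheta$ throughout, which closes the continuity argument. They also show that $n_-=o(1)$ and $n_+\leq5\vartheta$ at any fixed positive distance to the right of $u_1$.
\end{proof}

\subsection{Conclusion of the proof}

The radial Sobolev inequality gives $|\phi^{(p)}|\leq C_0r^{-1/2}$, with $C_0$ independent of $p$. Choose $R'>R$ so that this is at most $1/4$ for $r\geq(R'-R)/2$. Choose $\eta>0$ so that $H_0\leq1/4$ on $[0,\eta]$. A continuity argument gives $|\phi^{(p)}|\leq1/2$ on $\{u\leq\eta\}$, and $N^{(p)}=o(1)$ on $[0,\eta]$.

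By Lemma \ref{pass} and compactness, we can divide $[\eta,R']$ into finitely many intervals, independent of $p$, with the following property. For each interval there are $v_0,\alpha$ such that, for large $p$, the hypothesis of Lemma \ref{origin} on $h^{(p)}$ holds and
$$\Big|\int_{-u}^{v_0}|\rho^{(p)}|\,dv-N(u)\Big|\leq\vartheta$$
on that interval. Suppose $|N^{(p)}-N|\leq7\vartheta$ at the left endpoint. Then $n\leq8\vartheta$ there. By Lemma \ref{origin} and continuity, $|N^{(p)}-N|\leq41\vartheta$ on the whole interval, and $|N^{(p)}-N|\leq7\vartheta$ at the right endpoint. By induction, $N^{(p)}\leq N+41\vartheta$ on $[0,R']$.

For $u\geq R$ we have $N=0$, and $h^{(p)}$ vanishes initially. So $|h^{(p)}|\leq1/10$ for $R\leq u\leq R'$. It follows that $|\phi^{(p)}|\leq1/4$ on the ray $u=R'$, by averaging when $v\geq R$ and by the choice of $R'$ when $v\leq R$. For $u\geq R'$, as long as $|\phi^{(p)}|\leq1/2$ we have
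$$N^{(p)}(u)\ll\int_0^\infty r\min(1/2,C_0r^{-1/2})^p\,dr=o(1),$$
uniformly in $u$. Averaging then returns $|\phi^{(p)}|\leq1/4$. Thus $|\phi^{(p)}|<\Lambda$ everywhere, and $\phi^{(p)}$ solves \eqref{nlw}.

Finally, the Morawetz inequality $\iint|\phi|^{p+1}/|x|\,dx\,dt<\infty$ (see \cite{strauss}) and the bound $|\phi|^2\ll1/|x|$ give $\phi\in L^{p+3}$. Since $\phi$ is bounded and $2(p-1)\geq p+3$, Theorem \ref{reg-thm} follows.

\section{Non-convergence}\label{div-sec}

We first construct a non-convergent family for \eqref{reduced} near a point at which $q=q_0>0$. We translate the null coordinates so that this point is $\pt{0,0}$.

\subsection{Gates}

Let $\gamma$ be the continuous piecewise linear function with $\gamma(0)=0$ and slopes $6,0,6,0,-6$ on the five intervals cut out by $0,1,2,3$. Its maximum is $6$. A \emph{gate} is a finite list of functions $L_i(y)=\gamma(y)+a_iy+c_i$, with $0=a_1<a_2<\dots\leq4$. It acts on a number $x$ by the recursion
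\begin{equation}\label{gate}
M_0\equiv x,\qquad M_i(y)=M_{i-1}(y)+2\sup_{y'\leq y}\big(L_i(y')-M_{i-1}(y')\big)_+,
\end{equation}
and its output is the value of the last $M_i$ at $+\infty$. The output is Lipschitz in $x$, and in the $L_i$ for the uniform norm. Adding a constant to $x$ and to all the $c_i$ adds the same constant to the output.

The \emph{mirror at $c$} is the gate with the single function $\gamma-6+c$. It sends $x$ to $c+|x-c|$. The \emph{amplifier} is the gate $(\gamma,\ \gamma+2y+3,\ \gamma+4y+3)$.

\begin{lemma}\label{amp}
The amplifier sends each $x\in[3,5]$ to $3x+12$. There is a constant $b\geq21$ such that it sends each $x\geq0$ to a number at most $\max(x,b)$.
\end{lemma}

\begin{proof}
Let $x\in[3,5]$. All the functions $Y_i:=L_i-M_{i-1}$ decrease for $y\geq3$, so we consider $y\leq3$. We have $\sup Y_1=6-x$ and $Y_2=2y+3-|\gamma-x|$. This vanishes at $y_1=(x-3)/2\in[0,1]$, and increases up to $y_2=1+x/6$, where it equals $5+x/3$. Its maximum is $Y_2(3)=x+3$.

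Next, $Y_3=Y_2+2y-2\sup_{y'\leq y}Y_2(y')_+$. For $y\leq y_1$ this is at most $2y_1=x-3$. On $[y_1,y_2]$ it equals $x-3-\gamma$. On $[y_2,3]$ it is at most $6-Y_2(y_2)\leq0$. So $\sup Y_3=x-3$, and the output is
$$x+2(6-x)+2(x+3)+2(x-3)=3x+12.$$
For the second claim, note that the gate acts trivially when $x\geq21$.
\end{proof}

Put $Q:=6/5$ and $x_*:=5(b+21)$, and fix $l_0$ with $2^{l_0+1}\geq x_*+b+2$. For a parameter $\beta\in[b,b+2]$, consider the following sequence of $\omega:=l_0+3$ gates:
\begin{itemize}
\item the mirrors at $x_*+\beta-2^l$, for $l=l_0,\dots,1,0$;
\item the mirror at $x_*+(\beta+b+3)/2$;
\item the amplifier, with all its constants raised by $x_*+b$.
\end{itemize}
Apply these to $x=x_*+z\geq0$, divide the result by $Q$, and call the outcome $x_*+\mathcal T_\beta(z)$.

If $z\leq\beta$, the first group of mirrors sends $z$ to $\beta-\dist(z-\beta,2\Z)$. The next mirror sends this to $b+3+\dist(z-\beta,2\Z)$, and the amplifier sends that to $b+21+3\dist(z-\beta,2\Z)$. For general $z$, the input of the amplifier lies between $b$ and $\max(z,b+4)$. Hence
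\begin{equation}\label{T}
\begin{split}
\mathcal T_\beta(z)&=\tfrac52\dist(z-\beta,2\Z)\qquad\text{if }z\leq b,\\
\mathcal T_\beta(z)&\leq\max(z/Q,b)-1\qquad\text{for all }z\geq-x_*.
\end{split}
\end{equation}

It is convenient to truncate the gates. Take $Y$ large, and let $\chi:=(\gamma+5Y)_+$ and $e_i(y):=a_iy+c_i-5Y$. Then $\chi$ is supported in $[-Y+1,Y-1]$, and $e_i\leq-1$ for $y\leq Y$. Replacing $L_i$ by $\chi+e_i$ and restricting to $|y|\leq Y$ only alters negative values of $L_i$. So it does not change the action on $x\geq0$, and we make this replacement from now on.

\subsection{The linear solution}

Let $\beta=(\beta_n)$ be a sequence in $[b,b+2]$. For large $j$ put
$$s_j:=e^{-\sqrt j},\qquad J_j:=[s_{j+1},s_j],\qquad\Delta_j:=|J_j|\sim s_j/\sqrt j,\qquad\alpha_j:=Q^{-\lfloor j/\omega\rfloor}.$$
Let $y_j$ be the increasing affine map from $J_j$ onto $[-Y,Y]$. Note that time increases as $j$ decreases. To the indices $j=(n+1)\omega-1,\dots,n\omega$, in this order, we assign the $\omega$ gates with parameter $\beta_n$. We write $L_{j,i}=\chi+e_{j,i}$ for the functions of the $j$th gate. All estimates below are uniform in $\beta$, and $o(\cdot)$ refers to $j\to\infty$.

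Let $K$ be large depending on $Y$. Let $P$ be the convex piecewise linear function with $P(0)=P'(0)=0$ whose slope jumps by $K\alpha_j/\Delta_j$ at $s_{j+1}$. Let $P_j$ be the affine function that agrees with $P$ on $J_j$. Define
$$\ell_{j,i}:=P_j+\alpha_je_{j,i}\circ y_j,\qquad g_*:=-P+\alpha_j\chi\circ y_j\quad\text{on }J_j.$$
Then $g_*\leq-\alpha_j$ on $J_j$, and
\begin{equation}\label{rows}
\begin{aligned}
\ell_{j,i}+g_*&=\alpha_jL_{j,i}\circ y_j&&\text{on }J_j,\\
\ell_{j,i}+g_*&\leq-\max(\alpha_j,\alpha_l)/Q&&\text{on }J_l,\ l\neq j.
\end{aligned}
\end{equation}
To see the second line, note that outside $J_j$ we have $\alpha_je_{j,i}\circ y_j\leq-\alpha_j+\frac12(P-P_j)$. Also $P-P_j\gg K\max(\alpha_j,\alpha_l)/Y$ on the support of $\chi\circ y_l$, and on all of $J_l$ if $|l-j|\geq2$.

Order the pairs $(j,i)$ by decreasing $j$ and then by increasing $i$. The slopes $\lambda_{j,i}$ of the $\ell_{j,i}$ increase in this order, by steps of size $\sim\alpha_j/\Delta_j$. Both $\ell_{j,i}(0)$ and the values of $g_*$ on $J_j$ are negative and of size $O(\sqrt j\alpha_j)$. We smooth $g_*$ at scale $\Delta_j/j$, which changes it by $O(\alpha_j/j)$ on $J_j$.

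Next choose intervals $I_{j,i}\subset J_j$, arranged in the same order, whose lengths and gaps are $\sim\Delta_j$. We define a smooth negative function $f_*$ as follows.
\begin{itemize}
\item On $I_{j,i}$, $f_*$ rises monotonically from $-j\alpha_j$ to $\ell_{j,i}(0)$, falls monotonically back, and is constant near the endpoints.
\item On the gap preceding $I_{j,i}$, we have $f_*\leq-j\alpha_j/2$, and the integral of $q_0|f_*|$ over the gap equals the difference between $\lambda_{j,i}$ and the preceding slope.
\end{itemize}
This can be done with fixed bump functions, in such a way that $\beta_n$ affects $f_*$ only on the intervals $I_{j,i}$ with $\lfloor j/\omega\rfloor=n$, and does so continuously. On $J_j$, each derivative of $f_*$ and $g_*$ is bounded by $\alpha_j$ times a power of $1/\Delta_j$. Since $\alpha_j$ decays exponentially in $j$, both functions vanish to infinite order at $0$. Extend them by $f_*(s)=g_*(s)=-e^{1/s}$ for $s<0$. They are then smooth, and depend continuously on $\beta$ in the product topology.

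Let $\psi^\lin$ be the smooth solution of $\psi_{uv}+q\psi=0$ given by
\begin{equation}\label{goursat}
\psi^\lin\pt{u,v}=f_*(u)+g_*(v)-\int_0^u\int_0^vq\psi^\lin.
\end{equation}
We work on the triangle
$$\Omega:=\{u,v\leq s,\ u+v\geq-4T\},\qquad s:=s_{n_0\omega},$$
where $T$ is small and $n_0$ is large depending on $T$. If $uv\leq0$, all Picard iterates of \eqref{goursat} are non-positive. If $u,v\leq0$, the integral is $O(T^2)(|f_*(u)|+|g_*(v)|)$, by the monotonicity of $f_*$ and $g_*$. Hence
\begin{equation}\label{past}
\psi^\lin\leq\tfrac12(f_*(u)+g_*(v))\qquad\text{when }\min(u,v)\leq0.
\end{equation}

For $u,v>0$, put $A(u):=\int_0^u|f_*|$. Picard iteration gives
$$\psi^\lin=f_*(u)+g_*(v)+q_0vA(u)+O\Big((u+v)vA(u)+u\int_0^v|g_*|\Big).$$
If $u\in J_j$ and $v\in J_l$, the error is $o(\max(\alpha_j,\alpha_l))$, because $s_j^2/\Delta_j\to0$. By construction, $q_0A=\lambda_{j,i}+O(j\Delta_j\alpha_j)$ on $I_{j,i}$. So for $u\in I_{j,i}$ and $v\in J_l$,
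\begin{equation}\label{lin}
\psi^\lin=f_*(u)-\max_{I_{j,i}}f_*+\ell_{j,i}(v)+g_*(v)+o(\max(\alpha_j,\alpha_l)).
\end{equation}
On the preceding gap the same expression is an upper bound, with the first two terms replaced by $-j\alpha_j/3$. Together with \eqref{rows} and \eqref{past}, this shows that
\begin{equation}\label{support}
\psi^\lin<0\text{ except at }\pt{0,0}\text{ and in the interiors of the boxes }I_{j,i}\times J_j.
\end{equation}

\subsection{The nonlinear solutions}

Let $\psi^{(p)}$ solve \eqref{reduced} on $\Omega$, with the Cauchy data of $\psi^\lin$ on the base $u+v=-4T$. On the base, $\phi^\lin:=1+\psi^\lin/\kappa$ is strictly less than $1$. Also $\psi^\lin$ is small in $C^1$ when $T$ is small. So the energy is small for large $p$. The one-dimensional energy estimate shows that the solution exists on $\Omega$ for every $p$. By the flux bounds, for large $p$ it is uniformly H\"older continuous of order $1/2$, with $|\phi^{(p)}-1|\leq1/2$.

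Let $\mathcal M^{(p)}\pt{u,v}$ be the integral of $\rho^{(p)}\geq0$ over the past of $\pt{u,v}$ in $\Omega$. The difference $S:=\psi^\lin-\psi^{(p)}$ obeys $S=\mathcal M^{(p)}-\iint qS$, with the integral over the same set. Since $\mathcal M^{(p)}$ is monotone, $\mathcal M^{(p)}/2\leq S\leq\mathcal M^{(p)}$. Define
$$z^{(p)}_n(\beta):=Q^n\mathcal M^{(p)}\pt{s_{(n+1)\omega},s_{(n+1)\omega}}-x_*.$$

\begin{proposition}\label{dyn}
If $n_0$ is large enough, then for each $n>n_0$ there is $p_n$ such that, for all $p\geq p_n$ and all $\beta$,
$$\big|z^{(p)}_{n-1}-\tfrac52\dist(z^{(p)}_n-\beta_n,2\Z)\big|\leq\tfrac1{10}.$$
\end{proposition}

\begin{proof}
By compactness it suffices to prove the bound, with $1/20$ in place of $1/10$, for any limit $\psi,\mathcal M,z_n$ along a sequence in which $p\to\infty$ and $\beta$ converges. As in Section \ref{compact-sec}, $\psi\leq0$, and the limit of $\rho^{(p)}$ is supported on $\{\psi=0\}\subset\{\psi^\lin\geq0\}$. By \eqref{support}, $\mathcal M$ is supported in $\{u,v\geq0\}$, and there
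\begin{equation}\label{SM}
\psi=\psi^\lin-(1+O(uv))\mathcal M.
\end{equation}

Fix $j$, and let $x:=\mathcal M\pt{s_{j+1},s_{j+1}}/\alpha_j$. We claim that $\mathcal M\pt{s_j,s_j}/\alpha_j$ is the output of the $j$th gate on $x$, up to an error $o(1)$. If $x$ exceeds a large constant, then $\psi<0$ on $J_j\times J_j$ and the gate acts trivially, so there is no error. Assume then that $x=O(1)$. By \eqref{support}, $\mathcal M=\alpha_jx$ on the left edge of $I_{j,1}\times J_j$.

We apply Lemma \ref{approx} to the boxes $I_{j,i}\times J_j=[u_0,u_1]\times J_j$ in turn. Inductively $\mathcal M=O(\alpha_j)$ on the left edge. By H\"older continuity, $\delta=O(s_j^{1/2})$. By \eqref{support}, $\rho^{(p)}\to0$ uniformly on the part of the strip $u\in I_{j,i}$ that lies below the box. Differentiating \eqref{goursat} and the equation for $S$, we may therefore take $V=O(j\alpha_j)$. Also $|G|=O(j\alpha_j)$, and $\sup|\psi|$ is $O(j\alpha_j)$ plus the mass of the box. So the error in \eqref{approx-eq} is $o(\alpha_j)$. By \eqref{rows}, \eqref{lin} and \eqref{SM},
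$$F(u_1)+G(v)=\max_{s_{j+1}\leq v'\leq v}\big(\alpha_jL_{j,i}(y_j(v'))-\mathcal M\pt{u_0,v'}\big)+o(\alpha_j).$$
Thus $\mathcal M\pt{u_1,\cdot}/\alpha_j$ is obtained from $\mathcal M\pt{u_0,\cdot}/\alpha_j$ by one step of \eqref{gate}, up to $o(1)$. There is no mass between the boxes, so the claim follows.

Composing $\omega$ gates, we get $|z_{n-1}-\mathcal T_{\beta_n}(z_n)|\leq1/20$ for all $n>n_0$. By \eqref{T}, $z_{n-1}\leq\max(z_n/Q,b)$. Since $\mathcal M$ is continuous and vanishes at the origin, $Q^{-n}z_n\to0$. Iterating from infinity gives $z_n\leq b$ for all $n\geq n_0$. The first line of \eqref{T} now applies.
\end{proof}

We can now choose $\beta$. Let $n>n_0$ and $p\geq\max_{n_0<l\leq n}p_l$. Let $\beta_n$ run over $[b,b+2]$, with all other entries fixed. By finite speed of propagation, $z^{(p)}_n$ does not change. By Proposition \ref{dyn} and the intermediate value theorem, $z^{(p)}_{n-1}$ takes every value in $[0.1,2.4]$. This interval has length greater than $2$, so $z^{(p)}_{n-2}$ also takes every value in it. Continuing, so does $z^{(p)}_{n_0}$.

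Let $(\zeta_l)$ be a sequence that is dense in $[1/2,2]$. We construct odd exponents $p^{1}<p^{2}<\cdots$, modifying one entry of $\beta$ at each step. For fixed $p$, $z^{(p)}_{n_0}$ is uniformly continuous in $\beta$ for the product topology. So at step $l$ we can choose $n$, larger than at the previous steps, such that changing $\beta_n$ alters each $z^{(p^i)}_{n_0}$ with $i<l$ by at most $2^{-l}$. We then choose $p^l$ as large as required above, and adjust $\beta_n$ so that $z_{n_0}^{(p^l)}=\zeta_l$.

For the final sequence $\beta$ we have $|z_{n_0}^{(p^l)}-\zeta_l|\leq2^{-l}$. By the Arzel\`a--Ascoli theorem, every value in $[1/2,2]$ is then the value of $z_{n_0}$ for some uniform limit point $\psi$. The function $\psi$ on $\{u+v\geq-2T\}$ determines its defect measure $-\psi_{uv}-q\psi$, and hence $z_{n_0}$. So these limit points are distinct on that set.

\subsection{Proof of Theorem \ref{div-thm}}

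For $d\geq4$ the radial equation has $q>0$. We place $\pt{0,0}$ at $(t,r)=(2T,1)$ and cut off the data outside the base of $\Omega$. For $\mathcal K$ we take the backward cone of a point with $(t,r)=(2T+s,1)$. This proves the theorem, with radial data.

For $d=2$ we use the reduction in $(\tau,x_1)$, with $u=\tau-1+x_1$ and $v=\tau-1-x_1$. Let $\Phi^{(p)}$ be the resulting solutions of \eqref{nlw}, and let
$$\mathcal K:=\{t\geq1-T,\ |x|\leq1+s-t\}.$$
This cone projects into $\Omega$, and its section $x_2=0$ covers $\Omega\cap\{u+v\geq-2T\}$. The data of $\Phi^{(p)}$ are fixed on a hyperbolic cylinder, but on the flat base of $\mathcal K$ they depend on $p$. So we let $\phi^{(p)}$ be the solution whose data on that base are those of the free wave $\phi^\lin$, cut off outside the base. It remains to show that $\phi^{(p)}-\Phi^{(p)}\to0$ uniformly on $\mathcal K$.

The base lies in $\{u+v\leq-2T\}$. There \eqref{past} gives $0<\Phi^{(p)}\leq\phi^\lin\leq1-c$, where $c>0$ depends on $T$ but not on $n_0$. So the data of $\phi^{(p)}$ and $\Phi^{(p)}$ differ by $O(e^{-cp/2})$ in $C^1\times C^0$.

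Next we show that $(\Phi^{(p)})^p\ll p$ on $\Omega$, with a constant independent of $n_0$, by adapting an argument of \cite[\S4]{tao}. Since $\rho^{(p)}\geq0$, we have the one-sided bounds $\psi^{(p)}_u,\psi^{(p)}_v\leq C$. Let $Z$ be a point at which $\Phi^{(p)}$ is maximal; we may assume that $\Phi^{(p)}(Z)>1$. On the box of side $1/p$ with top corner $Z$, we have $\Phi^{(p)}\geq\Phi^{(p)}(Z)-O(1/p)$. So the integral of $\rho^{(p)}$ over this box is $\gg\Phi^{(p)}(Z)^p/p^2$. By \eqref{reduced}, this integral equals
$$\big(\psi^{(p)}(\text{left})-\psi^{(p)}(Z)\big)+\big(\psi^{(p)}(\text{right})-\psi^{(p)}(\text{bottom})\big)+O(p^{-2}).$$
The first bracket is at most $C/p$ by maximality, and the second by the one-sided bounds. The claim follows.

Let $a(t)$ be the supremum of $|\phi^{(p)}-\Phi^{(p)}|$ on the slice of $\mathcal K$ at time $t$. As long as $a\leq1/p$, Poisson's formula gives
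$$a(t)\leq Ce^{-cp/2}+C\int_{1-T}^t(t-t')W(t')a(t')\,dt',\qquad W(t):=\sup_xp\,(\Phi^{(p)})^{p-1}.$$
For $t\leq1-s$ we have $\sup\phi^\lin<1$, so $W\leq1$ for large $p$. For $1-s\leq t\leq1+s$ we have $W\ll p^2$. Gronwall's inequality gives $a\ll e^{-cp/2+Csp}$. If $n_0$ is so large that $Cs<c/4$, this closes the continuity argument and tends to zero. After translating time, the theorem follows for $d=2$.

For $d=3$, we regard the two-dimensional solutions as independent of $x_3$, and cut off the data outside the base of the corresponding cone. This completes the proof of Theorem \ref{div-thm}.

\end{document}
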